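\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vr}{\mathrm{vr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[AREA, DISPLACEMENT, AND PLANE SECTIONS]{Area, displacement, and plane sections of convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dibble and Hoisington bounded the area of a closed, convex hypersurface from below by its displacement under a continuous self-map, with constants that are superexponentially small compared with that of the round sphere. We obtain constants of the correct order: in high dimensions, the optimal constant lies between $0.70^n$ and $0.995^n$ times the round one. In particular, the round sphere is not optimal in general. Among centrally symmetric hypersurfaces, we prove that it is the unique optimizer in every dimension $n \geq 2$.
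\end{abstract}

\maketitle


\section{Introduction}
\label{intro}


Our main result compares the area of a convex hypersurface with the least distance by which a continuous self-map moves its points. Let $\sigma_n$ be the area of the unit $n$-sphere, so that a round sphere whose antipodal points are at intrinsic distance $\mu$ has area $\sigma_n (\mu/\pi)^n$.

\begin{theorem}\label{main theorem}
Let $M^n \subset \real^{n+1}$, $n \geq 2$, be a closed, convex hypersurface with intrinsic distance $d_M$, let $\alpha : M \to M$ be continuous, and put $\mu(\alpha) = \min_{x \in M} d_M(x,\alpha(x))$.
\begin{itemize}
\item[\textbf{(a)}] In every dimension,
\[
\Area(M) > \frac{2^n}{\binom{2n}{n}} \, \sigma_n \Big( \frac{\mu(\alpha)}{\pi} \Big)^n.
\]
\item[\textbf{(b)}] There are numbers $\delta_n \geq 0$, depending only on $n$ and tending to $0$, such that
\[
\Area(M) \geq \sigma_n \Big( \frac{\mu(\alpha)}{2\sqrt{5} + \delta_n} \Big)^n.
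\]
\item[\textbf{(c)}] If $M$ is centrally symmetric, then
\[
\Area(M) \geq \sigma_n \Big( \frac{\mu(\alpha)}{\pi} \Big)^n,
\]
with equality exactly for the antipodal map of a round sphere.
\end{itemize}
\end{theorem}

\noindent No regularity is assumed of $M$, and in (c) the map $\alpha$ need not be related to the symmetry. Parts (a) and (c) rest on the following inequality for plane sections.

\begin{proposition}\label{section proposition}
Let $C \subset \real^{n+1}$, $n \geq 2$, be a convex body with the origin in its interior, and let $\overline{L}$ be the average perimeter of its sections by $2$-planes through the origin. Then,
\[
\Area(\partial C) \geq \sigma_n \Big( \frac{\overline{L}}{2\pi} \Big)^n,
\]
with equality exactly when $C$ is a ball centered at the origin.
\end{proposition}

\noindent The proof is a short application of Cauchy's projection formula, and the inequality may be known in another guise. For comparisons between surface area and the perimeters of hyperplane sections, see \cite{BL,KK}.
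\smallskip

Inequalities between area and displacement go back to Berger \cite{Berger}, who proved that $\Area \geq \frac{1}{2}\mu(\alpha)^2$ for every Riemannian $2$-sphere and every smooth, fixed-point-free involution $\alpha$. The round value $\frac{4}{\pi}$ is expected to be the best constant there. Croke \cite{Croke} showed that no such inequality holds for Riemannian spheres of dimension $n \geq 3$. Dibble and Hoisington recently discovered that convexity restores it.

\begin{theorem}[{\cite[Theorem 1.1]{DH}}]\label{DH theorem}
There are explicit constants $h_n > 0$ such that $\Area(M) > h_n \mu(\alpha)^n$ for all $M$ and $\alpha$ as in Theorem \ref{main theorem}.
\end{theorem}

\noindent As far as we know, the constants of \cite{DH} are the best previously stated for this inequality. In low dimensions, they compare with ours as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
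n & \text{Theorem \ref{DH theorem}} & \text{Theorem \ref{main theorem}(a)} & \text{round sphere} \\ \hline
2 & 0.2237 & \frac{8}{3\pi} \approx 0.8488 & 1.2732 \\
3 & 0.0443 & \frac{4}{5\pi} \approx 0.2546 & 0.6366 \\
4 & 0.0080 & \frac{64}{105\pi^2} \approx 0.0618 & 0.2702
\end{array}
\]
In particular, part (a) improves Berger's constant for convex surfaces. As $n \to \infty$, the quantity $h_n^{1/n}$ has order $1/n$, and the same is true of the refined constants in \cite[Appendix A]{DH}. Theorem \ref{main theorem} raises this to $1/\sqrt{n}$, which is the order attained by the round sphere.
\smallskip

The results of \cite{DH} leave open whether the round constant $\sigma_n/\pi^n$ is valid for all convex hypersurfaces. Our second theorem shows that it is not, even for smooth involutions and even when displacement is measured along chords. The symmetry hypothesis in part (c) therefore cannot be removed.

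\begin{theorem}\label{counterexample}
For every sufficiently large $n$, there are a smooth, closed, convex hypersurface $M^n \subset \real^{n+1}$ with positive principal curvatures and an involution $\alpha$ of $M$, smoothly conjugate to the antipodal map, such that
\[
\Area(M) < 0.995^n \, \sigma_n \Big( \frac{\min_{x \in M} |\alpha(x) - x|}{\pi} \Big)^n \leq 0.995^n \, \sigma_n \Big( \frac{\mu(\alpha)}{\pi} \Big)^n.
\]
\end{theorem}

\begin{corollary}\label{two-sided}
Let $H_n$ be the infimum of $\Area(M)/\mu(\alpha)^n$ over all closed, convex hypersurfaces $M^n \subset \real^{n+1}$ and fixed-point-free maps $\alpha : M \to M$. For all sufficiently large $n$,
\[
0.70^n \, \frac{\sigma_n}{\pi^n} < H_n < 0.995^n \, \frac{\sigma_n}{\pi^n}.
\]
\end{corollary}

\noindent The corollary follows from Theorems \ref{main theorem}(b) and \ref{counterexample}, since $\frac{\pi}{2\sqrt{5}} = 0.7024\ldots$. We do not determine $H_n$ exactly for any $n \geq 2$. In particular, we do not decide whether $H_2 = \frac{4}{\pi}$.
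\smallskip

We close with some related results. For a smooth surface and $\alpha(x) = -x$, part (c) is a case of Pu's systolic inequality \cite{Pu}; see \cite{KS} for a version with a remainder term. Corollary \ref{systolic} extends Pu's inequality to the metrics on real projective space of any dimension that come from symmetric convex hypersurfaces. The proof of part (a) also gives a scale of inequalities that begins with the sharp mean width bound of \cite[Theorem 1.5]{DH}, as explained in Remark \ref{projection remark}. Montezuma and Ribeiro \cite{MR} have recently related the area of certain Riemannian $2$-spheres to a min-max invariant of the distance function; we have not compared our constant for $n=2$ with theirs. Finally, \cite[Question 1.4]{DH} asks whether convexity can be replaced by bounds on curvature and diameter. For arbitrary maps, the answer is no, by Proposition \ref{berger spheres}.
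\smallskip

\noindent \textbf{Organization of the paper.} In Section \ref{sections}, we prove Proposition \ref{section proposition} and parts (a) and (c) of Theorem \ref{main theorem}. Part (b) is proved in Section \ref{large dimension}, and Theorem \ref{counterexample} in Section \ref{not optimal}. Appendix \ref{appendix}, which is not used elsewhere, treats the question about curvature bounds.
\smallskip

\noindent \textbf{Notation.} A convex body is a compact, convex set with nonempty interior, and a closed, convex hypersurface is the boundary of one. We write $\Omega$ for the body bounded by $M$, $d = n+1$ for the ambient dimension, and $B$ for the closed unit ball of $\real^d$. The unit $k$-ball has volume $\omega_k$, so $\sigma_n = d\,\omega_d$. A compact, convex set $A \subset \real^d$ has support function $h_A$ and volume radius $\vr(A) = (\Vol(A)/\omega_d)^{1/d}$. If $A$ is planar, $L(A)$ is its perimeter, a segment being counted twice. Perimeter is continuous, monotone under inclusion, and linear under Minkowski combinations. The map $\phi_X$ is orthogonal projection onto $X$, and $\E$ is the average for the rotation-invariant probability measure on a sphere, a Grassmannian, or a space of orthonormal frames. All maps are continuous. Standard facts about convex bodies can be found in \cite{Schneider}.


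\section{Plane sections and central symmetry}
\label{sections}


In this section, we prove Proposition \ref{section proposition} and deduce parts (a) and (c) of Theorem \ref{main theorem}. A map with large displacement forces $\Omega$ to have a long section parallel to every $2$-plane. After central symmetrization, all of these sections can be taken through one point. The support functions of the sections through a point are also the radial functions of the hyperplane projections, and the volumes of those projections determine the area.
\smallskip

The first two lemmas come from \cite{DH}, the second from the proof of Theorem 1.5 there. We include their short proofs.

\begin{lemma}[{\cite[Lemma 3.4]{DH}}]\label{chords}
If $\alpha : M \to M$ has no fixed point, then every unit vector equals $\frac{\alpha(x) - x}{|\alpha(x) - x|}$ for some $x \in M$.
\end{lemma}

\begin{proof}
Place the origin in the interior of $\Omega$. For $0 \leq t < 1$, the point $t\alpha(x)$ is interior to $\Omega$, so $t\alpha(x) - x \neq 0$ for all $t \in [0,1]$. Normalizing these vectors gives a homotopy from the homeomorphism $x \mapsto -x/|x|$ to the map in question. The latter has degree $\pm 1$ and is therefore onto $S^n$.
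\end{proof}

\begin{lemma}\label{long sections}
If an affine $2$-plane $P$ contains $x,y \in M$, then $L(\Omega \cap P) \geq 2 d_M(x,y)$. Consequently, every $2$-plane has a translate $P$ meeting $\Omega$ with $L(\Omega \cap P) \geq 2\mu(\alpha)$.
\end{lemma}

\begin{proof}
If $P$ meets the interior of $\Omega$, then $M \cap P$ is the boundary curve of $\Omega \cap P$, and it passes through $x$ and $y$. Otherwise, $\Omega \cap P \subset M$, and $2d_M(x,y) = 2|y - x| \leq L(\Omega \cap P)$. The second statement is trivial if $\alpha$ has a fixed point and follows from Lemma \ref{chords} if it does not.
\end{proof}

\begin{theorem}[Cauchy's formulas; see \cite{Schneider}]\label{cauchy}
A convex body $C \subset \real^{n+1}$ satisfies
\[
\Area(\partial C) = \frac{\sigma_n}{\omega_n} \, \E_u \Vol_n(\phi_{u^\perp}(C)).
\]
A compact, convex set $A \subset \real^2$ satisfies $L(A) = 2\pi \, \E_v h_A(v)$.
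\end{theorem}

\begin{theorem}[Rogers--Shephard \cite{RS}]\label{rogers-shephard}
A convex body $A \subset \real^k$ satisfies $\Vol_k(A - A) \leq \binom{2k}{k} \Vol_k(A)$, with equality only if $A$ is a simplex.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{section proposition}]
For an orthonormal pair $(u,v)$ with span $\Pi_{uv}$, set
\[
f(u,v) = \max \{ t : tv + su \in C \text{ for some } s \in \real \}.
\]
This function is positive and continuous, and it has two interpretations. First, $f(u,\cdot)$ is the radial function of $\phi_{u^\perp}(C)$. Polar coordinates in $u^\perp$ and Theorem \ref{cauchy} therefore give
\[
\Area(\partial C) = \sigma_n \, \E f^n.
\]
Second, $f(u,v) = h_{C \cap \Pi_{uv}}(v)$. Averaging over the orthonormal pairs in a fixed plane, and then over all planes, gives
\[
\overline{L} = 2\pi \, \E f.
\]
The proposition is now Jensen's inequality $\E f^n \geq (\E f)^n$. Equality holds exactly when $f$ is a constant $r$. This means that every hyperplane projection of $C$ is the ball of radius $r$ about the origin, that is, $h_C \equiv r$ on $S^n$.
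\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}, parts (a) and (c)]
Let $C = \frac{1}{2}(\Omega - \Omega)$, and let $\Pi$ be a $2$-plane through the origin. By Lemma \ref{long sections}, $\Omega$ has a section $A$ parallel to $\Pi$ with $L(A) \geq 2\mu(\alpha)$. The set $\frac{1}{2}(A - A)$ lies in $C \cap \Pi$ and has the same perimeter as $A$. Hence $L(C \cap \Pi) \geq 2\mu(\alpha)$ for every $\Pi$, and Proposition \ref{section proposition} yields
\begin{equation}\label{symmetral}
\Area(\partial C) \geq \sigma_n \Big( \frac{\mu(\alpha)}{\pi} \Big)^n,
\end{equation}
with equality only if $C$ is a ball of radius $\mu(\alpha)/\pi$.

If $M$ is centrally symmetric, then $C$ is a translate of $\Omega$, and \eqref{symmetral} is the inequality in (c). In the case of equality, $M$ is a round sphere of intrinsic diameter $\mu(\alpha)$, so $\alpha$ sends each point to its antipode. Conversely, the antipodal map of a round sphere gives equality.

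In general, $\phi_{u^\perp}(C) = \frac{1}{2}(\phi_{u^\perp}(\Omega) - \phi_{u^\perp}(\Omega))$. Applying Theorem \ref{rogers-shephard} in each hyperplane $u^\perp$ and averaging gives
\begin{equation}\label{area RS}
\Area(\partial C) \leq 2^{-n} \binom{2n}{n} \Area(M).
\end{equation}
Equality in \eqref{area RS} forces some hyperplane projection of $\Omega$ to be a simplex. The corresponding projection of $C$ is then a polytope of dimension $n \geq 2$, so $C$ is not a ball. Thus at least one of \eqref{symmetral} and \eqref{area RS} is strict, which proves (a).
\end{proof}

\begin{corollary}\label{systolic}
Suppose $M = -M$ and $n \geq 2$. Give the projective space $X = M/\{\pm 1\}$ the induced length metric, and let $\mathrm{sys}(X)$ be the least length of a noncontractible loop in $X$. Then, $\Area(X) \geq \frac{\sigma_n}{2\pi^n} \, \mathrm{sys}(X)^n$, with equality exactly when $M$ is round.
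\end{corollary}

\begin{proof}
The noncontractible loops are the images of the paths from a point $x$ to $-x$. Apply Theorem \ref{main theorem}(c) to $\alpha(x) = -x$.
\end{proof}

\begin{remark}\label{projection remark}
Let $F$ be a $k$-dimensional subspace, $1 \leq k \leq n$. For unit vectors $v \in F$ and $u \in F^\perp$, the radial function of $\phi_F(C)$ at $v$ is at least $f(u,v)$. The proof above therefore also shows that
\[
\E_F \Vol_k(\phi_F(\Omega)) \geq \frac{2^k}{\binom{2k}{k}} \, \omega_k \Big( \frac{\mu(\alpha)}{\pi} \Big)^k,
\]
and that the first factor can be omitted for centrally symmetric $\Omega$. The case $k = 1$ is the mean width inequality of \cite[Theorem 1.5]{DH}.
\end{remark}


\section{When the dimension is large}
\label{large dimension}


This section is devoted to Theorem \ref{main theorem}(b). Part (a) gives that statement with $2\pi$ in place of $2\sqrt{5}$. To do better, we avoid symmetrization. In high dimensions, most sections of a slightly thickened body through a given chord have nearly the same shape, by the concentration phenomenon that underlies Milman's proof of Dvoretzky's theorem \cite{Milman}. For suitable directions of the chord, the method of Rogers and Shephard \cite{RS} controls this shape up to a shear. A connectedness argument then finds a direction in which there is no shear. The extreme shape allowed by the estimates is a rhombus with diagonals $4$ and $2$, whose half-perimeter is $2\sqrt{5}$.
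\smallskip

Throughout the section, we scale $M$ so that $\Area(M) = \sigma_n$, write $\mu = \mu(\alpha)$, and assume $\mu \geq 4$, since otherwise there is nothing to prove. We fix $0 < \eps \leq \frac{1}{100}$ and set
\[
K = \Omega + \eps B, \qquad R = \vr(K).
\]
The symbol $o(1)$ and the phrase ``for large $n$'' refer to rates and thresholds that depend only on $\eps$.

\begin{lemma}\label{thickening}
We have $R \leq (\sqrt{1+\eps} + \sqrt{\eps})^2 (1 + \frac{d}{2})^{1/d}$.
\end{lemma}

\begin{proof}
The width function $w = h_{\Omega - \Omega}$ is a norm. Let $u$ minimize it on $S^n$. For a unit vector $v \perp u$, every section of $\Omega$ parallel to $\Pi_{uv}$ lies in a rectangle with sides $w(u) \leq w(v)$. Lemma \ref{long sections} gives $4w(v) \geq 2\mu \geq 8$. For any unit vector $\xi = au + bv$, it follows that
\[
2|b| \leq w(bv) \leq w(\xi) + |a| w(u) \leq 2w(\xi).
\]
The body $A = \Omega + [0,u]$ thus has width $w(\xi) + |a| \geq |b| + |a| \geq 1$ in the direction $\xi$. Hence $B \subset A - A$ and $K \subset (1+\eps)A - \eps A$. By the isoperimetric inequality, and because a hyperplane projection of $\Omega$ has volume at most $\frac{1}{2}\Area(M)$,
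\[
\Vol(A) = \Vol(\Omega) + \Vol_n(\phi_{u^\perp}(\Omega)) \leq \omega_d + \frac{\sigma_n}{2} = \Big( 1 + \frac{d}{2} \Big) \omega_d.
\]

We finish with a continuous form of Ruzsa's triangle inequality. Let $s,t,\lambda > 0$. If $z = sp - tq$ with $p,q \in A$, then $(s+\lambda)A \cap (z + (t+\lambda)A)$ contains $sp + \lambda A$. Integrating the volume of this intersection over all $z \in \real^d$ gives
\[
\Vol(\lambda A) \Vol(sA - tA) \leq \Vol((s+\lambda)A) \Vol((t+\lambda)A).
\]
For $\lambda = \sqrt{st}$, this reads $\vr(sA - tA) \leq (\sqrt{s} + \sqrt{t})^2 \, \vr(A)$. Take $s = 1+\eps$ and $t = \eps$.
\end{proof}

\noindent From now on, $n$ is large enough that $R \leq 2$.

\begin{definition}\label{m and g}
For $p \in \Omega$, let $G_p(\xi) = \inf\{ t > 0 : \xi \in t(K - p) \}$ be the gauge of $K - p$. The \textbf{mean radius} of $K$ at $p$ is $m(p) = (\E_\xi G_p(\xi))^{-1}$, the average being over $S^n$. For $z \in \real^d$, let $g(z) = \vr(K \cap (K + z))$.
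\end{definition}

\begin{lemma}\label{mean radius}
The function $m$ is continuous and concave on $\Omega$, with $\eps \leq m \leq R$. For $p,q \in \Omega$,
\begin{equation}\label{concentration}
\E_\xi \Big| G_p(\xi) - \frac{1}{m(p)} \Big| \leq \frac{1}{\eps\sqrt{n}}
\end{equation}
and
\begin{equation}\label{overlap}
\min\{ m(p), m(q) \} \leq \Big( 1 + \frac{4}{\eps\sqrt{n}} \Big) g(p - q).
\end{equation}
\end{lemma}

\begin{proof}
The radial function $1/G_p(\xi) = \max\{ r : p + r\xi \in K \}$ is continuous on $\Omega \times S^n$, concave in $p$, and at least $\eps$. Thus $m$ is continuous and at least $\eps$. By the Cauchy--Schwarz inequality, $m(p)$ is the minimum of $\E(\psi^2/G_p)$ over continuous functions $\psi$ with $\E \psi = 1$, so $m$ is concave. A convex body $A$ with the origin in its interior and gauge $G$ satisfies
\begin{equation}\label{gauge volume}
\vr(A) = (\E \, G^{-d})^{1/d} \geq (\E \, G)^{-1}
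\end{equation}
by Jensen's inequality. In particular, $m \leq R$.

Since $\eps B \subset K - p$, the gauge $G_p$ is $\frac{1}{\eps}$-Lipschitz on $\real^d$. The first nonzero eigenvalue of the Laplacian of $S^n$ is $n$, so the variance of $G_p$ on $S^n$ is at most $\frac{1}{n\eps^2}$. This proves \eqref{concentration}.

The body $(K - p) \cap (K - q)$ has volume radius $g(p-q)$ and gauge $\max\{G_p,G_q\}$. With $r = \min\{m(p),m(q)\}$, \eqref{concentration} bounds the average of this gauge by $\frac{1}{r} + \frac{2}{\eps\sqrt{n}}$. Now \eqref{overlap} follows from \eqref{gauge volume} and $r \leq 2$.
\end{proof}

\begin{lemma}\label{good plane}
For large $n$, there is a $2$-plane $\Pi$ through the origin such that every $z \in \Pi \cap (K - K)$ satisfies $|z| \leq 10$ and $|z| \, g(z) \leq (1 + o(1)) R^2$.
\end{lemma}

\begin{proof}
By the Brunn--Minkowski inequality, $g$ is concave on $K - K$. Also, $g(0) = R$, and Fubini's theorem gives $\int_{\real^d} g^d = \Vol(K)^2/\omega_d = \omega_d R^{2d}$. In polar coordinates,
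\[
\E_\Pi \int_\Pi |y|^{d-2} g(y)^d \, dy = \frac{2\pi}{\sigma_n} \int_{\real^d} g^d = \frac{2\pi}{d} R^{2d}.
\]
Choose $\Pi$ so that its integral is at most this average, and let $z \in \Pi \cap (K - K)$. The points
\[
y = \Big( 1 - \frac{1}{d} \Big) z + \frac{1}{d} \zeta, \qquad \zeta \in \Pi, \quad |\zeta| \leq 2\eps, \quad \langle \zeta, z \rangle \geq 0,
\]
cover an area of at least $2\pi\eps^2/d^2$. They satisfy $|y| \geq (1 - \frac{1}{d})|z|$ and, because $\zeta \in K - K$, also $g(y) \geq (1 - \frac{1}{d}) g(z)$. Since $(1 - \frac{1}{d})^{2d-2} > \frac{1}{8}$, we obtain
\begin{equation}\label{pointwise}
|z|^{d-2} g(z)^d \leq 8d\,\eps^{-2} R^{2d}.
\end{equation}
Applying \eqref{pointwise} to $z/2$, where $g \geq R/2$, gives $\big( \frac{|z|}{4R} \big)^{d-2} \leq 128 d\,\eps^{-2}$. Hence $|z| \leq (4 + o(1))R \leq 10$. Multiplying \eqref{pointwise} by $|z|^2$ then gives $|z| \, g(z) \leq (800 d\,\eps^{-2})^{1/d} R^2$.
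\end{proof}

\noindent We fix such a plane $\Pi$ for the rest of the section.

\begin{corollary}\label{linear bound}
There is $R'$, with $R \leq R' \leq (1 + o(1))R$, that has the following property. For each unit vector $u \in \Pi$, there is $s \in (0,2]$ such that
\[
|p - q| + s^2 \min\{ m(p), m(q) \} \leq 2sR'
\]
for all $p,q \in \Omega$ with $p - q \in \real u$.
\end{corollary}

\begin{proof}
Choose $\kappa = 1 + o(1)$ at least as large as the factors in \eqref{overlap} and Lemma \ref{good plane}, and put $R' = \kappa R$. The convex sets
\[
D = \{ (t,r) : t \geq 0, \ tu \in K - K, \ 0 \leq r \leq \kappa g(tu) \}, \qquad U = \{ (t,r) : t > 0, \ tr > (R')^2 \}
\]
are disjoint by Lemma \ref{good plane}. Hence a nonzero linear function $at + br$ has supremum on $D$ no greater than its infimum on $U$. As it is bounded below on $U$, we have $a,b \geq 0$, and the infimum is $2\sqrt{ab}\,R'$. As $D$ contains a point with both coordinates positive, $ab > 0$. Thus $t + s^2 r \leq 2sR'$ on $D$, where $s = \sqrt{b/a}$. The point $(0,R')$ lies in $D$, so $s \leq 2$. Since $g$ is even, \eqref{overlap} shows that $(|p-q|, \min\{m(p),m(q)\})$ also lies in $D$.
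\end{proof}

By Lemma \ref{mean radius}, the set $\widehat{\Omega} = \{ (p,r) : p \in \Omega, \ |r| \leq m(p) \}$ is a convex body in $\real^d \times \real$. For $p \in \Omega$ and a unit vector $u$, we consider its plane section
\[
S(p,u) = \{ (a,r) \in \real^2 : (p + au, r) \in \widehat{\Omega} \}.
\]
The next lemma transfers the displacement bound to these sections. The use of directions orthogonal to supporting normals at both ends of a chord is taken from the proof of \cite[Proposition 1.2]{DH}.

\begin{lemma}\label{long profile}
For large $n$ and every unit vector $u \in \Pi$, there is $x \in \Omega$ with $L(S(x,u)) \geq 2\mu - 8\eps$.
\end{lemma}

\begin{proof}
By Lemma \ref{chords}, there is $x \in M$ with $\alpha(x) = x + \ell u$ for some $\ell > 0$. By Lemma \ref{good plane}, $\ell \leq 10$. If the chord from $x$ to $\alpha(x)$ lies in $M$, then $L(S(x,u)) \geq 2\ell \geq 2\mu$. Suppose instead that it meets the interior of $\Omega$. Outer normals $\nu_0$ at $x$ and $\nu_1$ at $\alpha(x)$ then satisfy $\langle \nu_0, u \rangle < 0 < \langle \nu_1, u \rangle$. Let $W = \{u,\nu_0,\nu_1\}^\perp$. For each unit vector $v \in W$, the section
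\[
A_v = \{ (a,r) : x + au + rv \in \Omega \}
\]
lies in the strip $0 \leq a \leq \ell$, and $L(A_v) \geq 2\mu$ by Lemma \ref{long sections}.

Let $p_i = x + i\eps u$ for the integers $0 \leq i \leq \ell/\eps$. We claim that $v$ can be chosen so that
\begin{equation}\label{good v}
G_{p_i}(\pm v) \geq \frac{1}{m(p_i) + \eps} \quad \text{for all $i$ and both signs.}
\end{equation}
Let $\xi$ be uniformly distributed on $S^n$, and put $v = \phi_W(\xi)/|\phi_W(\xi)|$. Since $W$ has codimension at most $3$, we have $\E |\xi - \phi_W(\xi)| \leq \sqrt{3/d} \leq 2/\sqrt{n}$. Moreover,
\[
G_{p_i}(\pm v) \geq G_{p_i}(\pm \phi_W(\xi)) \geq G_{p_i}(\pm \xi) - \frac{|\xi - \phi_W(\xi)|}{\eps}.
\]
Together with \eqref{concentration}, this gives
\[
\E \sum_{i,\pm} \max \Big\{ 0, \frac{1}{m(p_i)} - G_{p_i}(\pm v) \Big\} \leq 2 \Big( 1 + \frac{10}{\eps} \Big) \frac{3}{\eps\sqrt{n}}.
\]
For large $n$, the right side is less than $\frac{\eps}{6}$, while $\frac{1}{m(p_i)} - \frac{1}{m(p_i) + \eps} \geq \frac{\eps}{6}$. This proves the claim.

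Fix $v$ as in \eqref{good v}. Given $(a,r) \in A_v$, choose $i$ with $|a - i\eps| \leq \eps$. Then $p_i + rv \in \Omega + \eps B = K$, so $|r| \leq m(p_i) + \eps$. It follows that $A_v \subset S(x,u) + [-\eps,\eps]^2$, and hence that $2\mu \leq L(S(x,u)) + 8\eps$.
\end{proof}

\begin{definition}\label{balanced}
A \textbf{profile} is a nonempty, compact, convex set $S \subset \real^2$ that is invariant under $(a,r) \mapsto (a,-r)$. It is \textbf{balanced} if the functions $a + 2r$ and $-a + 2r$ have maximum points on $S$ with the same second coordinate.
\end{definition}

\begin{lemma}\label{balanced exists}
For large $n$, there are a unit vector $u \in \Pi$, a point $p \in \Omega$, and a balanced profile $S \subset S(p,u)$ with $L(S) \geq 2\mu - 8\eps$.
\end{lemma}

\begin{proof}
Let $X$ be the space of triples $(u,p,S)$ that satisfy all of these conditions, except that the profile $S$ need not be balanced. With the Hausdorff metric on profiles, $X$ is compact by Blaschke's selection theorem. By Lemma \ref{long profile}, the map $(u,p,S) \mapsto u$ sends $X$ onto the unit circle of $\Pi$. Its fibers are path-connected, because $\widehat{\Omega}$ is convex and $L$ is Minkowski linear, so each fiber is closed under convex combinations of the pairs $(p,S)$. A compact space that maps continuously onto a circle with connected fibers is connected. Thus $X$ is connected.

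For a profile $S$, let $J(S)$ be the set of differences $r_1 - r_2$, where $(a_1,r_1)$ maximizes $a + 2r$ on $S$ and $(a_2,r_2)$ maximizes $-a + 2r$ on $S$. This is a nonempty interval. Let $X_+$ and $X_-$ be the subsets of $X$ on which $J(S)$ meets $[0,\infty)$ and $(-\infty,0]$, respectively. They cover $X$, and they are closed because limits of maximum points are maximum points. Replacing $u$ by $-u$ and reflecting $S$ by $(a,r) \mapsto (-a,r)$ preserves $X$ and changes the sign of $J(S)$. Hence both $X_+$ and $X_-$ are nonempty, and so they intersect. At a common point, $0 \in J(S)$.
\end{proof}

\begin{lemma}\label{balanced bound}
If $u \in \Pi$ is a unit vector, $p \in \Omega$, and $S \subset S(p,u)$ is a balanced profile, then $L(S) \leq 4\sqrt{5}\,R'$.
\end{lemma}

\begin{proof}
Let $s \in (0,2]$ be given by Corollary \ref{linear bound}. For a linear function $f$, write $\mathrm{osc}(f) = \max_S f - \min_S f$. The corollary and the bound $m \leq R'$ give
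\[
\mathrm{osc}(a) \leq 2sR', \qquad \mathrm{osc}(r) \leq 2R'.
\]
Let $(a_1,r_0)$ and $(a_2,r_0)$ maximize $a + 2r$ and $-a + 2r$ on $S$. Both points $p + a_j u$ have $m \geq |r_0|$. By the symmetry of $S$ and the corollary,
\[
\mathrm{osc}(a \pm 2r) = a_1 - a_2 + 4r_0 \leq 2sR' + (4 - s^2)|r_0| \leq (2s + 4 - s^2) R'.
\]

Put $c = \frac{3 - \sqrt{5}}{4}$, so that $0 < c < \frac{1}{4}$. For all $(a,r) \in \real^2$,
\[
\sqrt{a^2 + r^2} \leq (1 - 2c)|a| + (1 - 4c)|r| + c\,|a + 2r| + c\,|a - 2r|.
\]
Indeed, equality holds on the eight rays through $(\pm 1,0)$, $(0,\pm 1)$, and $(\pm 2,\pm 1)$, and between consecutive rays the left side is convex and the right side is linear. We integrate this inequality over the velocity of the boundary curve of $S$, along which a linear function $f$ has total variation $2\,\mathrm{osc}(f)$. The result is
\[
\frac{L(S)}{2R'} \leq 2s(1 - 2c) + 2(1 - 4c) + 2c(2s + 4 - s^2) = 2 + 2s - 2cs^2.
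\]
The last expression increases on $0 \leq s \leq 2$, and its value at $s = 2$ is $6 - 8c = 2\sqrt{5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}, part (b)]
Let $\mu_n$ be the supremum of $\mu(\alpha)$ over all $M^n$ of area $\sigma_n$ and all maps $\alpha : M \to M$. It is finite by part (a). For each fixed $\eps$, Lemmas \ref{balanced exists} and \ref{balanced bound} give $\mu \leq 2\sqrt{5}\,R' + 4\eps$ whenever $n$ is large and $\mu \geq 4$. By Lemma \ref{thickening},
\[
\limsup_{n \to \infty} \mu_n \leq 2\sqrt{5} \, (\sqrt{1+\eps} + \sqrt{\eps})^2 + 4\eps.
\]
Letting $\eps \to 0$ shows that $\delta_n = \max\{0, \mu_n - 2\sqrt{5}\}$ tends to $0$. The inequality follows by scaling.
\end{proof}


\section{When the round sphere is not optimal}
\label{not optimal}


We now prove Theorem \ref{counterexample}. On a smooth, positively curved convex hypersurface, the involution that exchanges points with opposite normals moves every point by at least the minimum width. It is therefore enough to find bodies of minimum width at least $w$ whose boundaries have much less area than a sphere of radius $w/\pi$. We obtain them by projecting a convex subset of the positive orthant. The use of the orthant is inspired by the small bodies of constant width of Arman, Bondarenko, Nazarov, Prymak, and Radchenko \cite{ABNPR}, although the bodies themselves are different.
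\smallskip

Let $N = n+2$, and identify $\real^{n+1}$ with the hyperplane $Y = \{ y \in \real^N : \sum_i y_i = 0 \}$. Define
\[
b(t) = \begin{cases} t & \text{if } 0 \leq t \leq 1, \\ \frac{1}{2}(t^2 + 1) & \text{if } t \geq 1. \end{cases}
\]
This convex function is known in statistics as the reverse Huber penalty \cite{Owen}. Let
\[
Q = \Big\{ x \in [0,\infty)^N : \sum_{i=1}^N b(x_i) \leq \frac{N}{2} \Big\}, \qquad \Omega_n = \phi_Y(Q).
\]

\begin{lemma}\label{width lemma}
The minimum width of $\Omega_n$ is at least $\sqrt{N}$.
\end{lemma}

\begin{proof}
The support functions of $\Omega_n$ and $Q$ agree on $Y$. It thus suffices to show that $h_Q(y) + h_Q(-y) \geq N$ whenever $\sum_i y_i = 0$ and $\sum_i y_i^2 = N$. For $\lambda > 0$, differentiation gives
\[
F_\lambda(\tau) := 2 \sup_{t \geq 0} \big( \tau t - \lambda b(t) \big) = \begin{cases} 0 & \text{if } \tau \leq \lambda, \\ (\tau^2 - \lambda^2)/\lambda & \text{if } \tau \geq \lambda. \end{cases}
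\]
The convex constraint $\sum_i b(x_i) \leq \frac{N}{2}$ holds strictly near the origin. By Lagrange duality, there is $\lambda \geq 0$ with
\[
h_Q(y) = \frac{N\lambda}{2} + \sum_i \sup_{t \geq 0} \big( y_i t - \lambda b(t) \big).
\]
Since some $y_i$ is positive and $h_Q(y)$ is finite, $\lambda > 0$. Let $\nu > 0$ be a corresponding multiplier for $-y$. Then,
\begin{equation}\label{dual width}
\frac{2}{N} \big( h_Q(y) + h_Q(-y) \big) = \lambda + \nu + \frac{1}{N} \sum_i \big( F_\lambda(y_i) + F_\nu(-y_i) \big).
\end{equation}
Exchanging $y$ and $-y$ if necessary, assume $\lambda \geq \nu$. We claim that, for all real $\tau$,
\[
F_\lambda(\tau) + F_\nu(-\tau) \geq \frac{(\tau - \lambda)(\tau + \nu)}{\lambda}.
\]
For $-\nu \leq \tau \leq \lambda$, the right side is nonpositive. For $\tau > \lambda$, the claim reduces to $\tau + \lambda \geq \tau + \nu$. For $\tau < -\nu$, dividing by $|\tau| - \nu$ reduces it to $1 + \frac{|\tau|}{\nu} \geq 1 + \frac{|\tau|}{\lambda}$. Averaging the claim over $\tau = y_1,\dots,y_N$ shows that the right side of \eqref{dual width} is at least
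\[
\lambda + \nu + \frac{1 - \lambda\nu}{\lambda} = \lambda + \frac{1}{\lambda} \geq 2. \qedhere
\]
\end{proof}

\begin{lemma}\label{area lemma}
We have $\Area(\partial \Omega_n) \leq 8N^2 (1.3086)^N$.
\end{lemma}

\begin{proof}
The function $\exp \big( \frac{9}{5} ( \frac{N}{2} - \sum_i b(x_i) ) \big)$ is at least $1$ on $Q$. Integrating it over the orthant gives $\Vol_N(Q) \leq \gamma^N$, where
\[
\gamma = e^{0.9} \int_0^\infty e^{-1.8\, b(t)} \, dt = \frac{\sinh 0.9}{0.9} + \frac{1}{2}\sqrt{\frac{\pi}{0.9}} - \int_0^1 e^{-0.9\, t^2} \, dt.
\]
The first term is less than $1.14058$, and the second is less than $0.93417$. The alternating series for the last integral gives
\[
\int_0^1 e^{-0.9\, t^2} \, dt > 1 - \frac{0.9}{3} + \frac{0.9^2}{10} - \frac{0.9^3}{42} + \frac{0.9^4}{216} - \frac{0.9^5}{1320} > 0.76623.
\]
Hence $\gamma < 1.3086$.

If a convex body $A \subset \real^k$ contains a ball of radius $r$, the divergence theorem gives $\Area(\partial A) \leq \frac{k}{r} \Vol_k(A)$. Since $Q$ contains $[0,\frac{1}{2}]^N$, both $Q$ and $\Omega_n$ contain balls of radius $\frac{1}{4}$ in their respective spaces. Therefore,
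\[
\Area(\partial \Omega_n) \leq 4N \, \Vol_{N-1}(\Omega_n) \leq 2N \Area(\partial Q) \leq 8N^2 \, \Vol_N(Q). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{counterexample}]
Let $w_n$ be the minimum width of $\Omega_n$. Stirling's formula gives $\sqrt{N} \, \sigma_n^{1/n} \to \sqrt{2\pi e}$. By Lemmas \ref{width lemma} and \ref{area lemma},
\[
\limsup_{n \to \infty} \Big( \frac{\Area(\partial \Omega_n)}{\sigma_n (w_n/\pi)^n} \Big)^{1/n} \leq \frac{1.3086}{\sqrt{2e/\pi}} < \frac{1.3086}{1.3154} < 0.995.
\]
Area and minimum width are continuous in the Hausdorff metric, and the convex bodies whose boundaries are smooth with positive principal curvatures are dense \cite{Schneider}. For each large $n$, there is consequently such a boundary $M$, of minimum width $w$, with $\Area(M) < 0.995^n \sigma_n (w/\pi)^n$.

The Gauss map $\nu : M \to S^n$ is a diffeomorphism, and $\alpha(x) = \nu^{-1}(-\nu(x))$ is conjugate by it to the antipodal map. The points $x$ and $\alpha(x)$ lie on opposite parallel supporting hyperplanes, so $d_M(x,\alpha(x)) \geq |\alpha(x) - x| \geq w$ for all $x \in M$.
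\end{proof}


\appendix


\section{Positive curvature in place of convexity}
\label{appendix}


Question 1.4 of \cite{DH} asks whether a lower bound on sectional curvature and an upper bound on diameter imply an inequality $\Vol(S^n,g) \geq \widetilde{h} \, \mu(\alpha)^n$, either for all maps $\alpha$ or for involutions. Berger's classical collapsing metrics rule out the first version.

\begin{proposition}\label{berger spheres}
There are a diffeomorphism $\alpha$ of $S^3$ of order $4$ and metrics $g_t$, $0 < t \leq 1$, with positive sectional curvature and diameter at most $\pi$, such that $\mu(\alpha) \geq \frac{\pi}{2}$ in each $g_t$ and $\Vol(S^3,g_t) = 2\pi^2 t$.
\end{proposition}

\begin{proof}
Obtain $g_t$ from the round metric on $S^3 \subset \mathbb{C}^2$ by multiplying lengths along the Hopf fibers by $t$. The claims about volume and diameter are immediate. The sectional curvatures lie in $[t^2, 4 - 3t^2]$, and the Hopf map is a Riemannian submersion onto a round $2$-sphere of radius $\frac{1}{2}$ (see \cite{Petersen}). Let $\alpha(z,w) = (-\overline{w},\overline{z})$. The vectors $x$ and $\alpha(x)$ span orthogonal complex lines, so their images under the Hopf map are antipodal and at distance $\frac{\pi}{2}$. A Riemannian submersion does not increase distances.
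\end{proof}

\noindent This example says nothing about the version of the question for involutions.

\end{document}
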